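\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assum}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ml}{\mathcal}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm e}
\newcommand{\ul}{u^{\mathrm{lin}}}

\title[Dini and Keller--Osserman criteria for damped waves]{A short proof of the Dini and Keller--Osserman criteria for semilinear damped wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{damped wave equation, Fujita exponent, Dini condition, Keller--Osserman criterion, blow-up, grow-up}
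\subjclass[2020]{Primary 35L71, Secondary 35B33, 35B44, 35A01}

\begin{document}

\begin{abstract}
We study $u_{tt}-\Delta u+u_t=F(|u|)$ in one and two space dimensions, with $F$ nonnegative and nondecreasing. W.~Chen [arXiv:2609.27862] showed that a Dini-type integral of $F$ at zero decides whether small solutions decay, and that the Keller--Osserman integral at infinity then separates blow-up from grow-up. We give a short proof of all three of Chen's theorems, with the same hypotheses. Decay follows from one bound for space-time level sets, growth from one telescoping sum, and blow-up from a doubling argument. The proof also shows that the grow-up is at least linear in time.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\in\{1,2\}$ and let $F$ be nonnegative and nondecreasing. This paper concerns the Cauchy problem
\begin{align}\label{Problem}
\begin{cases}
u_{tt}-\Delta u+u_t=F(|u|),&t>0,\ x\in\R^n,\\
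u(0,x)=u_0(x),\ \ u_t(0,x)=u_1(x),&x\in\R^n.
\end{cases}
\end{align}
Our aim is to derive the known integral criteria for decay, grow-up and blow-up of its solutions by elementary nonlinear arguments.

Among pure powers, the critical one for \eqref{Problem} is the exponent
\begin{align*}
p:=1+\frac2n
\end{align*}
of Fujita \cite{Fujita}; see \cite{Matsumura,Li-Zhou,Todorova-Yordanov,Zhang}. Ebert, Girardi and Reissig \cite{EGR} examined $F(s)=s^p\mu(s)$, where $\mu$ is a modulus of continuity. Under additional differentiability and convexity hypotheses, they identified the Dini condition on $\mu$ as the threshold. Chen \cite{Chen} removed this structure and classified the solutions by means of
\begin{align*}
\ml I_F(\delta):=\int_0^\delta\frac{F(s)}{s^{p+1}}\dd s
\ \ \mbox{and}\ \
\ml K_\infty(F):=\int_1^\infty\frac{\dd s}{\sqrt{1+P(s)}},
\ \ \mbox{where}\ \ P(s):=\int_0^sF(r)\dd r.
\end{align*}
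The second integral goes back to Keller \cite{Keller} and Osserman \cite{Osserman}. Criteria of the first type for heat equations appear in \cite{KST,Laister-Sierzega}.

The only proof of this classification that we know is the one in \cite{Chen}. Since $F(s)/s^p$ may oscillate strongly, it develops separate tools for each regime.
\begin{itemize}
\item For decay, the source is estimated at each fixed time by Stieltjes functionals of $F$. Hardy--Stieltjes inequalities integrate these bounds in time, and a bootstrap is closed in four norms. For $n=2$ this also needs continuity of the solution in some $L^m$ with $m<2$.
\item For growth, the solution is compared with that of a delay equation. The latter is shown to be unbounded through its running minimum, and then to diverge by a further comparison.
\item For the behavior at large amplitudes, the equation $y''+y'=F(y)$ is analyzed and compared with $u$ from above and, on cones, from below.
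\end{itemize}

None of these tools is needed here. We replace them, in the same order, by three observations.
\begin{itemize}
\item Diffusive decay of size $\eta$ confines $\{|u|\geqslant\lambda\}$ to a \emph{space-time} set of measure $O((\eta/\lambda)^p)$. Hence $\iint F(|u|)\lesssim\eta^p\ml I_F(\delta)$. The Duhamel term is then bounded in $L^1$, and only its $L^\infty$ norm has to be estimated.
\item Let $z_j$ be one plus the integral of the source over $\{|x|\leqslant\sqrt t,\ t\leqslant4^j\}$, and let $a_j\approx2^{-nj}z_j$ be the lower bound for $u$ that it produces. Then
\begin{align*}
\int_{a_{j+1}}^{a_j}\frac{F(s)}{s^{p+1}}\dd s\lesssim\int_{z_j}^{z_{j+1}}\frac{\dd z}{z^p},
\end{align*}
whether $a_j$ goes up or down. Both sides telescope, so $\ml I_F(\delta)=\infty$ keeps $a_j$ away from zero. This already forces $u\gtrsim t$.
\item On a cone, a large lower bound $2^j$ doubles within a time of order $\sqrt{2^j/F(2^j)}$. These times are summable if $\ml K_\infty(F)<\infty$. If $\ml K_\infty(F)=\infty$, one differential inequality for a majorant of $\|u(t)\|_{L^\infty}$ gives global existence.
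\end{itemize}

Several ingredients are borrowed. Positivity of the fundamental solution was used for blow-up by Li and Zhou \cite{Li-Zhou}. From \cite{Chen} we keep the linear framework, the use of Chebyshev's inequality with an exponent below $p$, and the restriction of the source to times $s\leqslant t/2$. The telescoping inequality is a discrete relative of the change of variables in \cite[Lemma~4.5]{Chen}. Integrating a nonlinearity against a weak Lebesgue bound is standard for equations with measure data \cite{Benilan-Brezis,CVW}. The doubling argument is an iteration in the manner of John \cite{John}, with summable time shifts as in the slicing method of \cite{AKT}.

No result of \cite{Chen} is used in the proofs. Apart from textbook facts, we quote the formula for the two-dimensional kernel, one linear $L^m$ estimate and one interpolation inequality. The last two are also used in \cite{Chen}.

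\medskip
\paragraph{Notation.}
We put $\langle t\rangle:=1+t$, $B_R:=\{x\in\R^n:|x|<R\}$ and $\gamma_m:=\frac n2(1-\frac1m)$. The norm of $L^m(\R^n)$ is $\|\cdot\|_m$, and $\widehat g(\xi):=\int\e^{-\mathrm ix\cdot\xi}g(x)\dd x$. The relation $a\lesssim b$ means $a\leqslant Cb$. The positive constants $C,c$ may vary. In Section~\ref{Sec-Small} they do not depend on the data, on $\varepsilon$ or on time, unless a subscript indicates otherwise. In Sections~\ref{Sec-Growth} and~\ref{Sec-KO} they may depend on the solution.

\section{Main results}

The data are taken from
\begin{align*}
\ml H_n:=H^n\times H^{n-1}\ \ \mbox{or}\ \ \ml A_n:=(H^n\cap L^1)\times(H^{n-1}\cap L^1).
\end{align*}
These are the spaces of \cite{Chen}, because the index $1+\lfloor n/2\rfloor$ used there equals $n$. We shall often use that $H^n$ embeds into the bounded continuous functions.

\begin{assum}\label{Assum}
$F:[0,\infty)\to[0,\infty)$ is nondecreasing and vanishes at $0$, and $F_e(z):=F(|z|)$ is of class $\ml C^n$ on $\R$.
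\end{assum}

\subsection{Decay of small solutions under the Dini-type condition}

Let $K_1(t)$ and $K_0(t)=\partial_tK_1(t)+K_1(t)$ be the Fourier multipliers with symbols
\begin{align}\label{Symbols}
\widehat K_1(t,\xi)=\e^{-\frac t2}\frac{\sinh(t\omega)}{\omega},\quad
\widehat K_0(t,\xi)=\e^{-\frac t2}\cosh(t\omega)+\frac12\widehat K_1(t,\xi),\quad
\omega:=\sqrt{\tfrac14-|\xi|^2}.
\end{align}
The solution of the linear problem is $\ul(t):=K_0(t)u_0+K_1(t)u_1$.

\begin{defn}
A \emph{mild Sobolev solution} on $[0,T)$ is a function $u\in\ml C([0,T),H^n)\cap\ml C^1([0,T),H^{n-1})$ such that
\begin{align}\label{Mild}
u(t)=\ul(t)+\int_0^tK_1(t-s)F(|u(s)|)\dd s\ \ \mbox{in }H^n\mbox{ for }0\leqslant t<T.
\end{align}
\end{defn}

Set $m_*:=2$ for $n=1$ and $m_*:=\frac{10}9$ for $n=2$. In both cases $m_*<p$.

\begin{theorem}[{Small data; \cite[Theorem~2.4]{Chen}}]\label{Thm-Small}
Suppose that Assumption~\ref{Assum} holds and that $\ml I_F(\delta_0)<\infty$ for some $\delta_0>0$. Then there is $\varepsilon_0=\varepsilon_0(n,F,\delta_0)>0$ with the following property. If $\|(u_0,u_1)\|_{\ml A_n}\leqslant\varepsilon\leqslant\varepsilon_0$, then \eqref{Problem} has exactly one global mild Sobolev solution, and for all $t\geqslant0$,
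\begin{align*}
\|u(t)\|_m\lesssim\varepsilon\langle t\rangle^{-\frac n2(1-\frac1m)}\ \ (m_*\leqslant m\leqslant\infty),\qquad
\|\nabla u(t)\|_2\lesssim\varepsilon\langle t\rangle^{-\frac n4-\frac12}.
\end{align*}
\end{theorem}

\subsection{The alternative between blow-up and grow-up}

\begin{theorem}[{Arbitrary data; \cite[Theorem~2.7]{Chen}}]\label{Thm-Global}
Suppose that Assumption~\ref{Assum} holds and that $\ml K_\infty(F)=\infty$. Then \eqref{Problem} has exactly one global mild Sobolev solution for each $(u_0,u_1)\in\ml H_n$.
\end{theorem}

\begin{defn}
A \emph{global weak solution} with data in $\ml A_n$ is a function $u$ such that $u$ and $F(|u|)$ lie in $L^1_{\mathrm{loc}}([0,\infty)\times\R^n)$ and, for all $\phi\in\ml C^2_c([0,\infty)\times\R^n)$,
\begin{align}\label{Weak}
\iint u\,(\phi_{tt}-\Delta\phi-\phi_t)=\iint F(|u|)\phi+\int_{\R^n}\big[(u_0+u_1)\phi(0,\cdot)-u_0\phi_t(0,\cdot)\big].
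\end{align}
\end{defn}

\begin{theorem}[{Blow-up and grow-up; \cite[Theorem~2.10]{Chen}}]\label{Thm-Blowup}
Suppose that Assumption~\ref{Assum} holds and that $\ml I_F(\delta_0)=\infty$ for some $\delta_0>0$. Let $(u_0,u_1)\in\ml A_n$ satisfy
\begin{align}\label{Mass}
M_0:=\int_{\R^n}(u_0+u_1)\dd x>0,
\end{align}
and let $u$ be the maximal mild Sobolev solution, defined on $[0,T_{\max})$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\ml K_\infty(F)<\infty$, then $T_{\max}<\infty$ and $\limsup_{t\to T_{\max}^-}\|u(t)\|_\infty=\infty$. Moreover, \eqref{Problem} has no global weak solution.
\item If $\ml K_\infty(F)=\infty$, then $T_{\max}=\infty$ and $\inf_{|x|\leqslant\sqrt t}u(t,x)\to\infty$ as $t\to\infty$. In fact,
\begin{align}\label{Rate}
\inf_{|x|\leqslant\sqrt t}u(t,x)\geqslant ct\ \ \mbox{for some }c>0\mbox{ and all large }t.
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}
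The rate \eqref{Rate} is not stated in \cite{Chen}. It is optimal for bounded $F$, such as $F(s)=s^2/(1+s^2)$, since \eqref{Mild} and \eqref{Kernel-Mass} below give $\|u(t)\|_\infty\leqslant\|\ul(t)\|_\infty+t\sup F$.
\end{remark}

\section{Global existence and decay for small data}\label{Sec-Small}

\subsection{Local solutions and linear bounds}

\begin{lemma}[Local theory]\label{Lem-Local}
Under Assumption~\ref{Assum}, data in $\ml H_n$ give a unique maximal mild Sobolev solution. If $T_{\max}<\infty$, then $\limsup_{t\to T_{\max}^-}\|u(t)\|_\infty=\infty$.
\end{lemma}

\begin{proof}
The map $u\mapsto F_e(u)$ from $H^n$ to $H^{n-1}$ is Lipschitz on bounded sets. This follows from $H^n\hookrightarrow L^\infty$, the mean value theorem and, for $n=2$, the identity
\begin{align*}
\nabla\big(F_e(u)-F_e(w)\big)=F_e'(u)\nabla(u-w)+\big(F_e'(u)-F_e'(w)\big)\nabla w.
\end{align*}
The linear equation generates a strongly continuous semigroup on $\ml H_n$. By the contraction principle \cite[Chapter~6, Theorem~1.4]{Pazy}, there is a unique maximal solution, and $\|(u,u_t)\|_{\ml H_n}$ is unbounded if $T_{\max}<\infty$. As long as $|u|\leqslant R$ we have $\|F_e(u)\|_{H^{n-1}}\leqslant C_R\|u\|_{H^{n-1}}$, and Gronwall's lemma bounds $\|(u,u_t)\|_{\ml H_n}$ on finite intervals.
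\end{proof}

\begin{lemma}[The kernel]\label{Lem-Kernel}
For $t>0$, $K_1(t)$ is convolution with a function $k_n(t,\cdot)\geqslant0$ that vanishes for $|x|\geqslant t$, and
\begin{align}
\|k_n(t,\cdot)\|_1&=1-\e^{-t},\label{Kernel-Mass}\\
k_n(t,x)&\gtrsim t^{-\frac n2}\ \ \mbox{for }t\geqslant16,\ |x|\leqslant3\sqrt t,\label{Kernel-Lower}\\
\|K_1(t)g\|_\infty&\lesssim\langle t\rangle^{-\frac n2}\|g\|_1+\e^{-\frac t4}\|g\|_\infty.\label{Kernel-Upper}
\end{align}
\end{lemma}

\begin{proof}
In two dimensions the kernel is classical (see \cite[Section~2.1]{Sakata-Wakasugi}):
\begin{align*}
k_2(t,x)=\frac{\e^{-t/2}\cosh(q/2)}{2\pi q}\ \ \mbox{for }|x|<t,\ \ \mbox{where }q:=\sqrt{t^2-|x|^2},
\end{align*}
and $k_2=0$ elsewhere. Restricting the symbol to $\xi_2=0$ gives $k_1(t,x)=\int_\R k_2(t,x,y)\dd y$.

In polar coordinates, the mass of $k_2(t,\cdot)$ on $\{q<a\}$ is $2\e^{-t/2}\sinh(a/2)$ for $0<a\leqslant t$. Taking $a=t$ gives \eqref{Kernel-Mass}. Taking $a=t/2$ shows that the mass on $\{q<t/2\}$ is at most $\e^{-t/4}$. Since $t-q=|x|^2/(t+q)$, we also have
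\begin{align*}
k_2(t,x)\geqslant\frac{\e^{-|x|^2/(2t)}}{4\pi t}\ \ \mbox{for }|x|<t,\qquad
k_2(t,x)\leqslant\frac{\e^{-|x|^2/(4t)}}{\pi t}\ \ \mbox{for }q\geqslant\frac t2.
\end{align*}
The first bound gives \eqref{Kernel-Lower}, after integration over $|y|\leqslant\sqrt t$ if $n=1$. By the second, $k_2(t,\cdot)$ is at most four times the heat kernel plus a nonnegative function of mass at most $\e^{-t/4}$. Integration in $y$ gives the same for $k_1$. This proves \eqref{Kernel-Upper} for $t\geqslant1$, and \eqref{Kernel-Mass} proves it for $t\leqslant1$.
\end{proof}

The next estimates are well known. All but the case $m<2$ go back to Matsumura \cite{Matsumura}.

\begin{lemma}[Linear decay]\label{Lem-Linear}
For data in $\ml H_n$, the function $\ul$ is bounded on $[0,\infty)\times\R^n$. If $\|(u_0,u_1)\|_{\ml A_n}\leqslant\varepsilon$, then
\begin{align}\label{Linear-Decay}
\|\ul(t)\|_m\lesssim\varepsilon\langle t\rangle^{-\gamma_m}\ \ (m_*\leqslant m\leqslant\infty),\qquad
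\|\nabla\ul(t)\|_2\lesssim\varepsilon\langle t\rangle^{-\frac n4-\frac12}.
\end{align}
In addition,
\begin{align}\label{Gradient}
\|\nabla K_1(t)g\|_2\lesssim\min\Big\{\langle t\rangle^{-\frac n4-\frac12}\|g\|_1+\e^{-ct}\|g\|_2,\ \langle t\rangle^{-\frac12}\|g\|_2\Big\}.
\end{align}
\end{lemma}

\begin{proof}
For $|\xi|\leqslant\frac14$ we have $\frac{\sqrt3}4\leqslant\omega\leqslant\frac12-|\xi|^2$. For $|\xi|\geqslant\frac14$ we have $0\leqslant\operatorname{Re}\omega\leqslant\frac{\sqrt3}4<\frac12$ and $|\sinh(t\omega)/\omega|\leqslant\min\{t,|\omega|^{-1}\}\e^{t\operatorname{Re}\omega}$. Therefore
\begin{align}\label{Symbol-Bound}
|\widehat K_0(t,\xi)|+(1+|\xi|)|\widehat K_1(t,\xi)|\lesssim
\begin{cases}
\e^{-t|\xi|^2},&|\xi|\leqslant\frac14,\\
\e^{-ct},&|\xi|\geqslant\frac14.
\end{cases}
\end{align}
Thus $\ul(t)$ is bounded in $H^n$, and its part with frequencies $|\xi|\geqslant\frac14$ is $O(\e^{-ct}\|(u_0,u_1)\|_{\ml H_n})$ in $H^n$. On $|\xi|\leqslant\frac14$ use $|\widehat g|\leqslant\|g\|_1$ and $|\xi|\e^{-t|\xi|^2}\lesssim\langle t\rangle^{-1/2}$. Plancherel's theorem and Fourier inversion then give \eqref{Gradient}, the gradient bound in \eqref{Linear-Decay}, and the cases $m=2,\infty$.

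By H\"older's inequality, it remains to treat $n=2$ and $m=\frac{10}9$. We combine two published results, as in \cite[Lemma~3.3]{Chen}. For $n=2$, $1<m\leqslant2$ and $i\in\{0,1\}$, \cite[Theorem~1.1]{IIOW} gives
\begin{align*}
\|\partial_t^iK_1(t)g\|_m\lesssim\langle t\rangle^{-\gamma_m-i}\|g\|_1+\e^{-\frac t4}\|g\|_{H_m^{\beta+i-1}},\qquad\beta:=\frac1m-\frac12,
\end{align*}
where $H^s_m$ is the Bessel potential space. For $m=\frac{10}9$ we have $\beta=\frac25$. The Gagliardo--Nirenberg inequality \cite[Theorem~1]{Brezis-Mironescu} gives $\|g\|_{W^{2/5,10/9}}\lesssim\|g\|_1^{4/5}\|g\|_{H^2}^{1/5}$. Finally, $W^{\beta,m}\hookrightarrow H^\beta_m$ because $m\leqslant2$, and $L^1\cap L^2\hookrightarrow L^m\hookrightarrow H_m^{\beta-1}$. Apply these bounds to $\ul=K_1(t)(u_0+u_1)+\partial_tK_1(t)u_0$.
\end{proof}

\subsection{A space-time estimate for the source}

This is the only place where the convergence of $\ml I_F$ is used.

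\begin{lemma}[Total mass of the source]\label{Lem-Source}
Let $F$ satisfy Assumption~\ref{Assum}, and let $\ml I_F(\delta_0)<\infty$ and $0<\eta\leqslant\delta_0/2$. Then
\begin{align}\label{Pointwise}
F(a)\leqslant2(2a)^p\,\ml I_F(\delta_0)\ \ \mbox{for }0\leqslant a\leqslant\delta_0/2.
\end{align}
If $w$ is measurable and $\|w(t)\|_m\leqslant\eta\langle t\rangle^{-\gamma_m}$ for $m\in\{m_*,\infty\}$ and $0\leqslant t\leqslant T$, then
\begin{align}\label{Total}
\int_0^T\int_{\R^n}F(|w|)\dd x\dd t\lesssim\eta^p\,\ml I_F(\delta_0).
\end{align}
\end{lemma}

\begin{proof}
Since $F$ is nondecreasing,
\begin{align}\label{Average}
F(a)\leqslant2\int_a^{2a}\frac{F(s)}s\dd s\ \ \mbox{for }a>0,
\end{align}
and \eqref{Pointwise} follows. For $\lambda>0$, let $E_\lambda:=\{(t,x)\in[0,T]\times\R^n:|w(t,x)|\geqslant\lambda\}$. The $L^\infty$ bound shows that the sections of $E_\lambda$ are null for $t>(\eta/\lambda)^{2/n}$. For the other times we apply Chebyshev's inequality. As $\frac n2(m_*-1)<1$,
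\begin{align*}
|E_\lambda|\leqslant\Big(\frac\eta\lambda\Big)^{m_*}\int_0^{(\eta/\lambda)^{2/n}}t^{-\frac n2(m_*-1)}\dd t\lesssim\Big(\frac\eta\lambda\Big)^p.
\end{align*}
Now take $a=|w(t,x)|$ in \eqref{Average} and use Tonelli's theorem:
\begin{align*}
\int_0^T\int_{\R^n}F(|w|)\dd x\dd t\leqslant2\int_0^{2\eta}\frac{F(s)}s|E_{s/2}|\dd s\lesssim\eta^p\,\ml I_F(\delta_0).&\qedhere
\end{align*}
\end{proof}

\subsection{The bootstrap: Proof of Theorem~\ref{Thm-Small}}

Let $u$ be the maximal solution, and write $f:=F(|u|)$ and $v:=u-\ul$. For $T<T_{\max}$ put
\begin{align*}
X(T):=\int_0^T\|f(t)\|_1\dd t+\sup_{0\leqslant t\leqslant T}\langle t\rangle^{\frac n2}\|v(t)\|_\infty.
\end{align*}
By \eqref{Pointwise} and $p\geqslant2$, we have $F(a)\leqslant C_Ra^2$ on each interval $[0,R]$. Since $u$ and $v$ are continuous in $L^2\cap L^\infty$, the function $X$ is finite and continuous, and $X(0)=0$.

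Suppose that $X(T)\leqslant\varepsilon$, and let $t\leqslant T$. By \eqref{Mild} and \eqref{Kernel-Mass}, $\|v(t)\|_1\leqslant\varepsilon$. H\"older's inequality gives $\|v(t)\|_m\leqslant\varepsilon\langle t\rangle^{-\gamma_m}$ for $1\leqslant m\leqslant\infty$. Adding \eqref{Linear-Decay}, we get
\begin{align}\label{Decay}
\|u(t)\|_m\leqslant C_0\varepsilon\langle t\rangle^{-\gamma_m}\ \ \mbox{for }m_*\leqslant m\leqslant\infty,
\end{align}
with $C_0=C_0(n)$. We require $2C_0\varepsilon_0\leqslant\delta_0$ and apply Lemma~\ref{Lem-Source} with $\eta=C_0\varepsilon$. By \eqref{Pointwise}, $f\lesssim|u|^p\lesssim\varepsilon^{p-1}\langle t\rangle^{-1}|u|$. Together with \eqref{Total}, this yields
\begin{align}\label{Source}
\int_0^T\|f(t)\|_1\dd t\lesssim\varepsilon^p
\ \ \mbox{and}\ \
\|f(t)\|_m\lesssim\varepsilon^p\langle t\rangle^{-1-\gamma_m}\ \ \mbox{for }m\in\{2,\infty\}.
\end{align}
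In \eqref{Mild}, use \eqref{Kernel-Upper} for $s\leqslant t/2$ and \eqref{Kernel-Mass} for $s\geqslant t/2$:
\begin{align*}
\|v(t)\|_\infty\lesssim\int_0^{t/2}\Big(\langle t\rangle^{-\frac n2}\|f(s)\|_1+\e^{-\frac t8}\|f(s)\|_\infty\Big)\dd s+\int_{t/2}^t\|f(s)\|_\infty\dd s\lesssim\varepsilon^p\langle t\rangle^{-\frac n2}.
\end{align*}
Hence $X(T)\leqslant C\varepsilon^p\leqslant\varepsilon/2$, provided that $\varepsilon_0=\varepsilon_0(n,F,\delta_0)$ is small.

By continuity, $X\leqslant\varepsilon$ on $[0,T_{\max})$, so \eqref{Decay} and \eqref{Source} hold on the whole interval. Lemma~\ref{Lem-Local} now gives $T_{\max}=\infty$. Finally, by \eqref{Gradient} and \eqref{Source},
\begin{align*}
\|\nabla v(t)\|_2&\lesssim\int_0^{t/2}\Big(\langle t\rangle^{-\frac n4-\frac12}\|f(s)\|_1+\e^{-\frac{ct}2}\|f(s)\|_2\Big)\dd s+\int_{t/2}^t\langle t-s\rangle^{-\frac12}\|f(s)\|_2\dd s\\
&\lesssim\varepsilon^p\langle t\rangle^{-\frac n4-\frac12}.
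\end{align*}
With \eqref{Linear-Decay}, this proves the theorem.\qed

\section{Growth when the Dini-type integral diverges}\label{Sec-Growth}

In this section the hypotheses of Theorem~\ref{Thm-Blowup} are in force. They imply $F(s)>0$ for all $s>0$, since otherwise $F$ would vanish near zero. A \emph{global solution} means a global weak solution or a global mild Sobolev solution, and we write $f:=F(|u|)$. In either case $u$ and $f$ are locally integrable on $[0,\infty)\times\R^n$.

\subsection{Two linear facts}

\begin{lemma}[Positivity of the linear part]\label{Lem-Seed}
There is $t_0\geqslant32$ such that $\ul(t,x)\gtrsim t^{-n/2}$ for $t\geqslant t_0$ and $|x|\leqslant\sqrt t$.
\end{lemma}

\begin{proof}
By \eqref{Symbol-Bound} and Fourier inversion, uniformly in $z\in\R^n$,
\begin{align*}
t^{\frac n2}\ul(t,\sqrt t\,z)=\frac1{(2\pi)^n}\int_{|\xi|\leqslant\sqrt t/4}\e^{\mathrm iz\cdot\xi}\sum_{i=0}^1\widehat K_i\Big(t,\frac\xi{\sqrt t}\Big)\widehat u_i\Big(\frac\xi{\sqrt t}\Big)\dd\xi+O\big(t^{\frac n2}\e^{-ct}\big).
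\end{align*}
The sum is bounded by $C\e^{-|\xi|^2}$, and by \eqref{Symbols} it tends pointwise to $M_0\e^{-|\xi|^2}$ as $t\to\infty$. By dominated convergence, the left side tends to $M_0(4\pi)^{-n/2}\e^{-|z|^2/4}$ uniformly in $z$. Now use \eqref{Mass} and take $|z|\leqslant1$.
\end{proof}

\begin{lemma}[Duhamel's formula]\label{Lem-Duhamel}
For a global solution $u$ and almost every $(t,x)$,
\begin{align}\label{Duhamel}
u(t,x)=\ul(t,x)+\int_0^t\int_{\R^n}k_n(t-s,x-y)f(s,y)\dd y\dd s.
\end{align}
\end{lemma}

\begin{proof}
For mild solutions this is \eqref{Mild}. Let $u$ be a weak solution, put $\ml L:=\partial_t^2-\Delta+\partial_t$, and extend $v:=u-\ul$, $f$ and $k_n$ by zero to $t<0$. Integration by parts shows that $\ul$ satisfies \eqref{Weak} without the source. Hence $\ml Lv=f$ in $\ml D'(\R^{1+n})$. By \eqref{Symbols}, $\ml Lk_n$ is the Dirac mass at the origin. Every backward light cone meets $\{t\geqslant0\}$ in a compact set. Therefore convolution with $k_n$ is defined on distributions supported in $\{t\geqslant0\}$, and it commutes with derivatives. Thus $v=(\ml Lk_n)*v=k_n*\ml Lv=k_n*f$.
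\end{proof}

\subsection{Linear growth via a telescoping sum}

\begin{prop}[Growth of global solutions]\label{Prop-Growth}
For each global solution $u$ there are $c_*,T_*>0$ such that $u(t,x)\geqslant c_*t$ almost everywhere in $\{t\geqslant T_*,\ |x|\leqslant\sqrt t\}$.
\end{prop}

\begin{proof}
\textbf{Step 1. A recursion.}
The function
\begin{align*}
Z(t):=1+\int_0^t\int_{B_{\sqrt s}}f(s,y)\dd y\dd s
\end{align*}
is finite and nondecreasing. Let $t\geqslant t_0$, $s\leqslant t/2$, $|x|\leqslant\sqrt t$ and $|y|\leqslant\sqrt s$. Then $t-s\geqslant16$ and $|x-y|\leqslant2\sqrt t\leqslant3\sqrt{t-s}$, so $k_n(t-s,x-y)\gtrsim t^{-n/2}$ by \eqref{Kernel-Lower}. Lemmas~\ref{Lem-Seed} and~\ref{Lem-Duhamel} give $c_0>0$ such that
\begin{align*}
u(t,x)\geqslant c_0t^{-\frac n2}Z(t/2)\ \ \mbox{almost everywhere in }\{t\geqslant t_0,\ |x|\leqslant\sqrt t\}.
\end{align*}
Fix an integer $j_0$ with $4^{j_0}\geqslant t_0$. For $j\geqslant j_0$ put
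\begin{align*}
z_j:=Z(4^j)\ \ \mbox{and}\ \ a_j:=c_02^{-n(j+2)}z_j.
\end{align*}
Then
\begin{align}\label{Slab}
u\geqslant a_j>0\ \ \mbox{almost everywhere in }Q_j:=\{2\cdot4^j\leqslant t\leqslant2\cdot4^{j+1},\ |x|\leqslant\sqrt t\}.
\end{align}
The set $Q_j$ contains $[2\cdot4^j,4^{j+1}]\times B_{2^j}$, whose measure exceeds $2^{(n+2)j}$. Since $F$ is nondecreasing,
\begin{align}\label{Recursion}
z_{j+1}-z_j\geqslant2^{(n+2)j}F(a_j).
\end{align}

\medskip\noindent
\textbf{Step 2. The sequence $a_j$ stays away from zero.}
As $np=n+2$, the number $2^{(n+2)j}$ is a fixed multiple of $(z_{j+1}/a_{j+1})^p$. So \eqref{Recursion} gives the middle inequality in
\begin{align}\label{Telescope}
\int_{a_{j+1}}^{a_j}\frac{F(s)}{s^{p+1}}\dd s\leqslant\frac{F(a_j)}{a_{j+1}^p}\leqslant C\,\frac{z_{j+1}-z_j}{z_{j+1}^p}\leqslant C\int_{z_j}^{z_{j+1}}\frac{\dd z}{z^p}.
\end{align}
The first integral is oriented. If $a_{j+1}\leqslant a_j$, the first inequality follows from the monotonicity of $F$. Otherwise it holds because its left side is negative. Summing \eqref{Telescope} and using $z_{j_0}\geqslant1$, we obtain
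\begin{align*}
\int_{a_j}^{a_{j_0}}\frac{F(s)}{s^{p+1}}\dd s\leqslant C\int_1^\infty\frac{\dd z}{z^p}<\infty\ \ \mbox{for all }j\geqslant j_0.
\end{align*}
The integral of $F(s)s^{-p-1}$ diverges at zero. Hence $d:=\inf_ja_j>0$.

\medskip\noindent
\textbf{Step 3. Conclusion.}
By \eqref{Recursion} again,
\begin{align*}
a_{j+1}=c_02^{-n(j+3)}z_{j+1}\geqslant c_02^{-3n}F(d)\,4^j,
\end{align*}
and $F(d)>0$. Since $t\leqslant32\cdot4^j$ in $Q_{j+1}$, the assertion follows from \eqref{Slab}.
\end{proof}

\section{The Keller--Osserman alternative}\label{Sec-KO}

\subsection{Global existence when the tail integral diverges}

\begin{proof}[Proof of Theorem~\ref{Thm-Global}]
Let $u$ be the maximal solution, $U(t):=\|u(t)\|_\infty$ and $L:=\sup|\ul|<\infty$. By \eqref{Mild}, \eqref{Kernel-Mass} and $1-\e^{-r}\leqslant r$,
\begin{align*}
U(t)\leqslant Y(t):=L+\int_0^t(t-s)F(U(s))\dd s\ \ \mbox{for }0\leqslant t<T_{\max}.
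\end{align*}
Since $U$ is continuous, $Y$ is of class $\ml C^2$. Moreover, $Y'(0)=0$, $Y'\geqslant0$ and $Y''=F(U)\leqslant F(Y)$. Multiplying by $Y'$ and integrating gives $(Y')^2\leqslant2P(Y)$, and hence
\begin{align*}
\int_L^{Y(t)}\frac{\dd s}{\sqrt{1+P(s)}}\leqslant\sqrt2\,t.
\end{align*}
As $\ml K_\infty(F)=\infty$, the functions $Y$ and $U$ are bounded on bounded time intervals. Lemma~\ref{Lem-Local} gives $T_{\max}=\infty$ and uniqueness.
\end{proof}

\subsection{Blow-up by doubling, and grow-up}

\begin{proof}[Proof of Theorem~\ref{Thm-Blowup}]
\textup{(i)} By Lemma~\ref{Lem-Local}, it suffices to show that there is no global solution in the sense of Section~\ref{Sec-Growth}. Suppose that $u$ is one. For $j\geqslant1$ put
\begin{align*}
\tau_j:=\sqrt{\frac{2^{j+3}}{F(2^j)}}.
\end{align*}
For $s\leqslant2^j$ we have $1+P(s)\leqslant1+2^jF(2^j)\lesssim2^jF(2^j)$, because $F(1)>0$. Thus
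\begin{align*}
\sum_{j\geqslant1}\tau_j\lesssim\sum_{j\geqslant1}\int_{2^{j-1}}^{2^j}\frac{\dd s}{\sqrt{1+P(s)}}=\ml K_\infty(F)<\infty.
\end{align*}
Choose $J$ with $\sum_{j\geqslant J}\tau_j\leqslant1$, and then $T\geqslant\max\{t_0,T_*,2^J/c_*\}$. Define $t_J:=T$ and $t_{j+1}:=t_j+\tau_j$, so that $t_j\leqslant T+1$. Consider the truncated cones
\begin{align*}
\Gamma_j:=\{(t,x):t\geqslant t_j,\ |x|<T+2-t\}\ \ \mbox{for }j\geqslant J.
\end{align*}
They lie in $\{t\geqslant T,\ |x|\leqslant\sqrt t\}$, where $\ul\geqslant0$ by Lemma~\ref{Lem-Seed}.

We claim that $u\geqslant2^j$ almost everywhere in $\Gamma_j$. For $j=J$ this is Proposition~\ref{Prop-Growth}. Assume it for some $j$, and let $(t,x)\in\Gamma_{j+1}$. Every $(s,y)$ with $t-\tau_j\leqslant s\leqslant t$ and $|x-y|\leqslant t-s$ belongs to $\Gamma_j$. Keep only these points in \eqref{Duhamel}. By \eqref{Kernel-Mass} and the inequality $1-\e^{-r}\geqslant r/2$ on $[0,1]$, almost everywhere in $\Gamma_{j+1}$,
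\begin{align*}
u(t,x)\geqslant F(2^j)\int_0^{\tau_j}(1-\e^{-r})\dd r\geqslant\frac14F(2^j)\tau_j^2=2^{j+1}.
\end{align*}
This proves the claim. All the $\Gamma_j$ contain the set $\{t\geqslant T+1,\ |x|<T+2-t\}$, which has positive measure. So $u=+\infty$ almost everywhere on this set, contrary to local integrability.

\medskip\noindent
\textup{(ii)} The mild Sobolev solution is global by Theorem~\ref{Thm-Global}. It is continuous in $(t,x)$, so the bound of Proposition~\ref{Prop-Growth} holds at every point with $t\geqslant T_*$ and $|x|\leqslant\sqrt t$. This is \eqref{Rate}.
\end{proof}

\end{document}
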